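# A short proof of the star graph decomposition of relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group act non-parabolically on a compactum, discontinuously on triples and cocompactly on pairs. Gerasimov and Potyagailo proved that it splits as a star of groups with a finitely generated relatively hyperbolic center and parabolic leaves. In the first part of this paper we derive their theorem directly from the convergence property, for groups of any cardinality and arbitrary compacta. In the second part, which is a complement, we give a short proof of the Floyd quasiconvexity of a parabolic subgroup.

## 1. Introduction

**Part I of the Paper.** Consider a discrete group $G$ acting by homeomorphisms on a compactum (a compact Hausdorff space) $T$ with at least three points. Write $\Theta^kT$ for the space of $k$-element subsets of $T$. The action is *3-discontinuous* if it is properly discontinuous on $\Theta^3T$, and *2-cocompact* if $\Theta^2T/G$ is compact. It is *parabolic* if $G$ is infinite and fixes exactly one point. A point $p$ is *parabolic* if its stabilizer $G_p$ acts parabolically.

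**Definition 1.1** [Ge1]. The group $G$ is *relatively hyperbolic with respect to* $P_1,\dots,P_n$ ($n\ge0$) if it has a non-parabolic, 3-discontinuous and 2-cocompact action for which the $P_i$ are the stabilizers of representatives of the orbits of parabolic points.

Our aim is a new proof of the main theorem of [GePo1].

**Theorem A** (Gerasimov–Potyagailo). *Let $G$ be relatively hyperbolic with respect to $P_1,\dots,P_n$, and let $K\subset G$ be finite. There is a finitely generated subgroup $G_0\supset K$ such that, with $Q_i=P_i\cap G_0$:*

1. *$G$ is the fundamental group of the star of groups with central vertex group $G_0$, leaf groups $P_i$ and edge groups $Q_i$;*
2. *$G_0$ is relatively hyperbolic with respect to the infinite groups among $Q_1,\dots,Q_n$.*

**Corollary** (Corollary 3.9). *$G$ is generated by $P_1,\dots,P_n$ and finitely many further elements.*

The proof has three steps. First, for each $x\in T$ we order $G$ by inclusion of certain balls around $x$. The identity is maximal for only finitely many $x$, and their translates are the non-conical points. Next, we climb these orders inside a subgroup. This one argument gives both the generation of $G$ and the 2-cocompactness of $G_0$. Finally, we cut the complement of each parabolic point into pieces indexed by $P_i/Q_i$, and read off the tree.

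The only outside results used are two standard facts on general convergence groups, stated in Section 2, and the Bass–Serre theorem.

**Historical remarks and comments.**

*Case 1. $G$ is finitely generated.* One takes $G_0=G$.

*Case 2. $G$ is countable.* Osin [Os, Theorem 2.44] obtains the splitting from a finite relative presentation. To reach his hypothesis from Definition 1.1 one needs Gerasimov's theorem [Ge1] and an extension of Yaman's theorem [Ya] to infinitely generated parabolic subgroups. This route is discussed in [Hr] and [GePo1].

*Case 3. $G$ is arbitrary.* The only proof known to us is that of [GePo1], on which later work such as [GePo2] and [DH] relies. It starts from the structure theory of [Ge1]. It then develops entourages, shadows, non-refinable tubes, horospherical projections and visibility neighborhoods, with a series of finiteness statements about them. We use none of these results.

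Several ideas below do come from earlier work. Our order is a variant of the Busemann order of [Ge1], [GePo1] and of Bowditch's nesting of annuli [Bo2]. Sections 3.1 and 3.2 reprove the part of [Ge1] that we need, and the finiteness of $E$ in Lemma 3.1 is a form of the Dynkin property used there. Lemma 2.1 is known; its first part is called perspectivity in [Ge2]. Climbing by means of a finite cover is Sullivan's coding method [Su], adapted to finitely generated relatively hyperbolic groups in [We] and [MMW]. The bipartite tree is modeled on that of [GePo1], with our maps $\pi_i$ in place of horospherical projections.

**Part II of the Paper.** Suppose that $G$ also acts on a connected locally finite graph $\Gamma$, with finite vertex stabilizers and finitely many orbits of vertices. Call $f:\mathbb Z_{\ge0}\to\mathbb R_{>0}$ *$\lambda$-slow* if $1\le f(k)/f(k+1)\le\lambda$ for all $k$. Choose a base vertex $v$ and give length $f(k)$ to the edges at distance $k$ from $v$. The resulting path metric $\delta$ is the *Floyd metric*. We keep the label used in [GePo1] for the following result.

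**Theorem C.** *Let $P$ be the stabilizer of a parabolic point and $L$ a finite non-empty set of vertices. There are $\lambda>1$ and $R$ such that the following holds for every $\lambda$-slow $f$ and every base vertex. If $x,y\in PL$ and a vertex $z$ satisfies $\delta(x,z)+\delta(z,y)=\delta(x,y)$, then $z$ is within graph distance $R$ of $PL$.*

Thus one $\lambda$ serves for all the sets $gP_iL$. The statement in Section 7 of [GePo1] is worded for all parabolic subgroups at once, but Remark 4.2 shows that $\lambda$ must depend on the chosen representatives. Our proof replaces the tight curves of [GePo1] by a counting argument. Theorem A does not depend on this part.

## 2. Convergence groups

**Convention.** From now on $G\curvearrowright T$ is an action as in Definition 1.1.

A net $(g_\nu)$ in $G$ *collapses*, with *attractor* $\alpha$ and *repeller* $\rho$, if for all neighborhoods $U$ of $\alpha$ and $V$ of $\rho$ we eventually have $g_\nu(T\setminus V)\subset U$. Then $g_\nu y\to\alpha$ for all $y\ne\rho$, and $(g_\nu^{-1})$ collapses with $\alpha$ and $\rho$ exchanged. Since $V$ can be chosen to miss two points, $\alpha$ is not isolated. By symmetry, neither is $\rho$.

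A point $x$ is *conical* if $g_\nu x\to\beta\ne\alpha$ for some collapsing net. In that case $x$ is the repeller. By compactness, a non-conical point $x$ satisfies $g_\nu x\to\alpha$ for every collapsing net.

The following facts hold for every 3-discontinuous action on a compactum with at least three points.

**(I)** Every infinite subset of $G$ contains a collapsing net [Bo1, Proposition 1.1].

**(II)** A parabolic point is not conical [Tu2, Theorem 3A], [Bo1, Proposition 3.2].

For the equivalence of the usual definitions of a parabolic point, see [Tu1].

**Notation.** $\Pi$ denotes the $G$-invariant set of non-conical points.

**Lemma 2.1.**

1. *If $B\subset\Pi$ is finite and $C,N\subset T$ are closed and disjoint, then $gB$ meets both $C$ and $N$ for only finitely many $g\in G$.*
2. *For $p\in\Pi$ the group $G_p$ acts properly discontinuously on $T\setminus\{p\}$.*

*Proof.* 1) Along a collapsing net, $g_\nu B$ eventually lies in a neighborhood of $\alpha$ that misses $C$ or $N$. Now apply (I).

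2) For a collapsing net in $G_p$ we have $p=g_\nu p\to\alpha$ and $p=g_\nu^{-1}p\to\rho$, so $\alpha=\rho=p$. Hence $g_\nu C\cap C$ is eventually empty for each compact $C\subset T\setminus\{p\}$. Apply (I) again. $\square$

By (II) and Lemma 2.1(2), the parabolic points are exactly the points of $\Pi$ with infinite stabilizer.

## 3. Exhaustion by finitely generated subgroups

### 3.1. Pseudometrics, balls, order relation

Choose a compact subset of $\Theta^2T$ that meets every orbit. For each pair $\{x,y\}$ in it there is a continuous function $\varphi:T\to\mathbb R$ with $|\varphi(x)-\varphi(y)|>5$. By compactness, finitely many functions $\varphi_j$ suffice. Define continuous pseudometrics
$$d(x,y)=\max_j|\varphi_j(x)-\varphi_j(y)|,\qquad d_g(x,y)=d(g^{-1}x,g^{-1}y).$$
We say that $g$ *separates* $x$ and $y$ if $d_g(x,y)>5$. By construction, any two distinct points are separated by some $g\in G$.

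Put
$$U_g(x)=\{y: d_g(x,y)<1\},\qquad V_g(x)=\{y:d_g(x,y)\le2\},$$
and define
$$g\prec_x h\iff V_h(x)\subsetneq U_g(x).$$
This is a strict partial order on $G$. It is equivariant: $g\prec_xh$ if and only if $tg\prec_{tx}th$. A *ray at $x$* is an infinite sequence $g_0\prec_xg_1\prec_x\cdots$.

The condition $g\prec_xh$ is open in $x$. Indeed, the set where $V_h(x)\not\subset U_g(x)$ is the projection of the compact set $\{d_h\le2,\ d_g\ge1\}\subset T^2$. The set where $U_g(x)\not\subset V_h(x)$ is the projection of the open set $\{d_g<1,\ d_h>2\}$.

**Lemma 3.1.** *There is a finite open cover $\mathcal O$ of $T$ with the following property. If $y,z$ lie in one member of $\mathcal O$ and $g$ separates them, then $1\prec_yg$ or $1\prec_zg$.*

*Proof.* Let $E$ be the set of $g\in G$ for which there are two pairs of points, each of $d$-diameter at least $1$, at $d_g$-distance at least $1$ from each other.

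Suppose that $E$ contains a collapsing net. Let $U$ and $V$ be the open $d$-balls of radius $1/2$ around $\alpha$ and $\rho$, and take $g\in E$ with $g(T\setminus V)\subset U$. At most one of its two pairs meets $gV$. The other lies in $U$, which is impossible. So $E$ is finite by (I).

Choose $\mathcal O$ so that its members have $d_e$-diameter less than $1$ for all $e\in E\cup\{1\}$. If $y,z,g$ are as in the statement, then $g\notin E$. The sets $V_g(y)$ and $V_g(z)$ are at $d_g$-distance at least $1$. If there were points $y'\in V_g(y)\setminus U_1(y)$ and $z'\in V_g(z)\setminus U_1(z)$, the pairs $\{y,y'\}$ and $\{z,z'\}$ would put $g$ in $E$. Hence, say, $V_g(y)\subset U_1(y)$. The point $z$ shows that this inclusion is strict. $\square$

Let
$$F=\{x\in T:\ 1\text{ is maximal for }\prec_x\}.$$
By Lemma 3.1, each member of $\mathcal O$ contains at most one point of $F$. Therefore **$F$ is finite**. By equivariance, $g$ is maximal for $\prec_x$ if and only if $x\in gF$.

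### 3.2. Rays. Non-conical points

**Lemma 3.2.** *Let $(g_k)$ be a ray at $x$. Then $x$ is conical, by means of a net in $\{g_k^{-1}\}$. Moreover, for every $y\ne x$ we have $d_{g_k}(x,y)>2$ for all large $k$.*

*Proof.* Choose a collapsing net $(t_\nu)$ in the infinite set $\{g_k^{-1}:k\ge2\}$. Passing to a subnet, assume that $t_\nu x\to\beta$.

The inclusions along a ray are strict, so $V_{g_2}(x)$ misses at least two points. One of them, $w$, differs from $\rho$. We have $d(t_\nu x,t_\nu w)>2$ and $t_\nu w\to\alpha$, whence $d(\beta,\alpha)\ge2$. Thus $x$ is conical and $x=\rho$.

For $y\neq x$ it follows that $d(t_\nu x,t_\nu y)\to d(\beta,\alpha)\ge2$. So $y\notin U_{g_j}(x)$ for some $j$, and then $y\notin V_{g_k}(x)$ for all $k>j$. $\square$

**Lemma 3.3.** *We have $\Pi=GF$. For each $p\in\Pi$ there is a compact set $C$ with $G_pC=T\setminus\{p\}$.*

*Proof.* If $x\notin GF$, then $\prec_x$ has no maximal element. So there is a ray at $x$, and $x$ is conical.

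Conversely, let $(t_\nu)$ collapse with repeller $x$ and $t_\nu x\to\beta\ne\alpha$. Choose $s$ separating $\alpha$ and $\beta$. Eventually $V_s(t_\nu x)$ misses the neighborhood $U_s(\alpha)$ of $\alpha$. Hence
$$V_{t_\nu^{-1}s}(x)=t_\nu^{-1}V_s(t_\nu x)$$
eventually lies in any given neighborhood of $x$. As $x$ is not isolated, every $U_g(x)$ strictly contains a neighborhood of $x$. So no $g$ is maximal for $\prec_x$, and $x\notin GF$.

Now let $p\in\Pi$. Since $F$ is finite, the maximal elements for $\prec_p$ form finitely many cosets $G_pa_j$. Put $C=\bigcup_j(T\setminus U_{a_j}(p))$, a compact set missing $p$. Given $y\ne p$, choose $g$ separating $p$ and $y$. There is no ray at $p$, so $g$ equals or precedes a maximal element $ha_j$ with $h\in G_p$. Then $y\notin U_{ha_j}(p)=hU_{a_j}(p)$, and so $y\in hC$. $\square$

### 3.3. Rays in a subgroup

By Lemma 3.3, $\Pi$ consists of finitely many orbits. Complete the parabolic points $p_1,\dots,p_n$ fixed by $P_1,\dots,P_n$ to a list $p_1,\dots,p_m$ of orbit representatives. Write $P_i=G_{p_i}$ for all $i\le m$. This group is finite for $i>n$. Choose compact sets $C_i$ with $P_iC_i=T\setminus\{p_i\}$.

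Choose a finite set $S\subset G$ containing $1$ such that:

- **(a)** if $x$ lies in no member of $\mathcal O$ that meets $F$, then $1\prec_xs$ for some $s\in S$;
- **(b)** every point of $C_i$ is separated from $p_i$ by an element of $S$;
- **(c)** $F\subset S\{p_1,\dots,p_m\}$.

This is possible by compactness. The points in (a) form a compact set disjoint from $F$, and the conditions in (a) and (b) are open. All three properties persist when $S$ is enlarged.

**Proposition 3.4.** *Let $H$ be a subgroup containing $S$, and let $Y\subset T$ be an $H$-invariant set such that*
$$Y\setminus\{p_i\}\subset(H\cap P_i)\,C_i\qquad(i=1,\dots,m).$$

1. *At every point of $Y\setminus H\{p_1,\dots,p_m\}$ there is a ray contained in $H$.*
2. *For distinct $x,y\in Y$ there is $h\in H$ with $d_h(x,y)>2$.*

*Proof.* By the hypothesis and (b), each point of $Y\setminus\{p_i\}$ is separated from $p_i$ by an element of $H$. By invariance, the same holds with any point of $H\{p_1,\dots,p_m\}$ in place of $p_i$. By (c), this includes the points of $F$.

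We claim that for every $x\in Y\setminus F$ there is $h\in H$ with $1\prec_xh$. By (a) we may assume that $x$ shares a member of $\mathcal O$ with some $p\in F$. Choose $h\in H$ separating $p$ and $x$. Lemma 3.1 gives $1\prec_ph$ or $1\prec_xh$, and the first is excluded by $p\in F$.

If $x\in Y\setminus H\{p_1,\dots,p_m\}$, the claim applies to $h^{-1}x$ for every $h\in H$. So every element of $H$ precedes another element of $H$ for $\prec_x$. This proves 1).

Statement 2) follows from the first paragraph when $x\in H\{p_1,\dots,p_m\}$, and from 1) and Lemma 3.2 otherwise. $\square$

**Proposition 3.5.** *Let $H=\langle S,P_1,\dots,P_m\rangle$. If $m\ge1$, then $H=G$. If $m=0$, then $H$ has finite index in $G$.*

*Proof.* Proposition 3.4 applies to $H$ and $Y=T$.

*Case 1: $m\ge1$.* Let $g\in G$. There is no ray at the non-conical point $gp_1$, so $gp_1=hp_i$ for some $h\in H$ and some $i$. Then $i=1$ and $g\in hP_1\subset H$.

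*Case 2: $m=0$.* Now $F$ is empty. By (a), at any point and from any starting element there is a ray $(g_k)$ with $g_{k+1}\in g_kS$.

Given distinct $x,y,z$, choose $h\in H$ with $d_h(x,y)>2$. If $z$ is at $d_h$-distance at least $1$ from both points, put $g=h$. Otherwise, say $d_h(x,z)<1$. Follow such a ray at $x$ from $h$, and let $g$ be its last term with $d_g(x,z)<1$, which exists by Lemma 3.2. Since $V_g(x)\subset V_h(x)$, we have
$$d_g(x,y)>2,\qquad d_g(y,z)>1,\qquad d_{gs}(x,z)\ge1\ \text{ for some }s\in S.$$
In either case the points of $g^{-1}\{x,y,z\}$ are pairwise at distance at least $1$ for $\max_{s\in S}d_s$. Such triples form a compact subset of $\Theta^3T$, so $H$ acts cocompactly on $\Theta^3T$. As $G$ acts there properly discontinuously, the index is finite. $\square$

### 3.4. Proof of Theorem A

If $n=0$, Proposition 3.5 shows that $G$ is finitely generated, and we take $G_0=G$.

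Assume that $n\ge1$. The action is not parabolic, so $G$ moves each of $p_1,\dots,p_n$. In particular $\Pi$ contains a point other than $p_1$, and its $P_1$-orbit is infinite by Lemma 2.1(2).

Enlarge $S$ to contain $K$, the finite groups $P_{n+1},\dots,P_m$, and, for each $i\le n$, an element moving $p_i$. Choose a finite set $B_0\subset\Pi$ with at least three points, containing $p_1,\dots,p_m$. Put $B=SB_0$. Then
$$B\cap sB\supset sB_0\qquad(s\in S).\tag{1}$$

**Lemma 3.6.** *For each $i\le m$ there is a finitely generated subgroup $Q_i\le P_i$ such that $W_i=Q_iC_i$ has the following properties:*

1. *the sets $hW_i$, indexed by $hQ_i\in P_i/Q_i$, partition $T\setminus\{p_i\}$;*
2. *$B\setminus\{p_i\}\subset W_i$;*
3. *for every $g\in G$, the set $gB\setminus\{p_i\}$ lies in a single $hW_i$.*

*Proof.* Let $D$ be the union of $C_i$, of $B\setminus\{p_i\}$, and of all the sets $gB\setminus\{p_i\}$ that meet $C_i$. Take a closed neighborhood $N$ of $p_i$ disjoint from $C_i$. By Lemma 2.1(1), $D\cap N$ is finite, so $p_i\notin\overline D$. By Lemma 2.1(2), the set
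$$\{h\in P_i: hC_i\cap D\ne\emptyset\}$$
is finite. Let $Q_i$ be the group it generates.

The sets $hC_i$ cover $T\setminus\{p_i\}$, so $D\subset W_i$. This gives 2). If $hW_i$ meets $W_i$, then $q'hqC_i$ meets $C_i$ for some $q,q'\in Q_i$, whence $h\in Q_i$. This gives 1). Finally, $gB$ meets some $hC_i$, and then $h^{-1}gB\setminus\{p_i\}\subset D\subset W_i$. This gives 3). $\square$

Define
$$G_0=\langle S,Q_1,\dots,Q_m\rangle.$$
This group is finitely generated and contains $K$.

**Lemma 3.7.** *We have $Q_i=P_i\cap G_0$, and statement 1 of Theorem A holds.*

*Proof.* Define $\pi_i:G\to P_i/Q_i$ by
$$\pi_i(g)=hQ_i\iff gB\setminus\{p_i\}\subset hW_i.$$
Then $\pi_i(h)=hQ_i$ for $h\in P_i$. Also $\pi_i(g)=\pi_i(g')$ whenever $gB$ and $g'B$ share a point other than $p_i$. In particular,
$$\pi_i\text{ is constant on }gP_j\text{ if }gp_j\ne p_i.\tag{2}$$

By (1), $\pi_i(gs)=\pi_i(g)$ for $s\in S$. We also have $\pi_i(gq)=\pi_i(g)$ for $q\in Q_j$. If $gp_j\ne p_i$, this is (2). Otherwise $j=i$ and $g\in P_i$, and both sides equal $gQ_i$.

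Thus $\pi_i$ is constant on each coset $gG_0$. For $h\in P_i\cap G_0$ we get $hQ_i=\pi_i(h)=\pi_i(1)=Q_i$. Hence $P_i\cap G_0=Q_i$.

Let $\mathcal T$ be the bipartite graph with vertex set $G/G_0\sqcup\Pi$ and edge set $\bigsqcup_iG/Q_i$, where $gQ_i$ joins $gG_0$ to $gp_i$. It is connected, because $G_0,P_1,\dots,P_m$ generate $G$ by Proposition 3.5.

Suppose that $\mathcal T$ contains a circuit. After a translation, the circuit passes through some $p_i$ along distinct edges $hQ_i$ and $h'Q_i$, with $h,h'\in P_i$. The rest of the circuit joins $hG_0$ to $h'G_0$ and avoids $p_i$. By (2), $\pi_i$ takes the same value at all its vertices in $G/G_0$. So $hQ_i=h'Q_i$, a contradiction.

Therefore $\mathcal T$ is a tree. The star with vertices $G_0,p_1,\dots,p_m$ maps isomorphically onto $\mathcal T/G$. A group acting on a tree with such a fundamental subtree is the fundamental group of the corresponding tree of stabilizers [Se, I.4.5, Theorem 10]. For $i>n$ we have $P_i\subset G_0$, so $Q_i=P_i$ and these leaves can be deleted. $\square$

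**Lemma 3.8.** *Statement 2 of Theorem A holds for the action of $G_0$ on $T_0=\overline{G_0B}$.*

*Proof.* The compactum $T_0$ has at least three points, and the restricted action is 3-discontinuous.

For $g\in G_0$ we have $\pi_i(g)=Q_i$, that is, $gB\subset W_i\cup\{p_i\}$. The set $W_i\cup\{p_i\}$ is closed, since the family $(hC_i)_{h\in P_i}$ is locally finite in $T\setminus\{p_i\}$ by Lemma 2.1(2). Hence
$$T_0\setminus\{p_i\}\subset Q_iC_i,$$
and Proposition 3.4 applies to $H=G_0$ and $Y=T_0$.

By its part 2, every $G_0$-orbit in $\Theta^2T_0$ meets the compact set $\{d\ge2\}$. So the action is 2-cocompact.

By its part 1 and Lemma 3.2, every point of $T_0\setminus G_0\{p_1,\dots,p_m\}$ is conical by means of a net in $G_0$. This net also collapses on the closed invariant set $T_0$, so by (II) the point is not parabolic for $G_0\curvearrowright T_0$.

The points $p_i$ lie in distinct $G_0$-orbits in $T_0$ and have stabilizers $Q_i$. By Lemma 2.1(2), $p_i$ is parabolic for this action exactly when $Q_i$ is infinite, which forces $i\le n$. Finally, $G_0$ moves $p_1,\dots,p_n$. So it fixes no parabolic point, and its action is not parabolic. $\square$

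Theorem A is proved. $\square$

### 3.5. A corollary of Theorem A

**Corollary 3.9.** *The group $G$ is generated by $P_1,\dots,P_n$ and a finite set. It is a directed union of finitely generated subgroups, each relatively hyperbolic with respect to its infinite intersections with $P_1,\dots,P_n$.*

*Proof.* The vertex groups of a star generate its fundamental group. For the second assertion, let $K$ range over the finite subsets of $G$. $\square$

## 4. Floyd quasiconvexity

Let $\Gamma$, $P=G_p$ and $L$ be as in Theorem C. Fix $o\in L$, a point $q\in Gp\setminus\{p\}$, and a compact set $C$ with $PC=T\setminus\{p\}$. Write $|u|$ for the graph distance from $o$ to $u$, and $N_k$ for the subgraph spanned by the vertices with $|u|\le k$.

Choose $D$ so large that $L\subset N_D$ and every edge lies in a translate of $N_D$. To each vertex $u$ attach the finite set
$$B_u=\{gp,\,gq:\ u\in gN_D\}\subset\Pi.$$
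Then $B_{gu}=gB_u$ and $|B_u|\ge2$. The sets attached to adjacent vertices intersect, and $p\in B_u$ for $u\in PL$.

The next lemma follows Gerasimov's construction of the Floyd map [Ge2].

**Lemma 4.1.** *There are a pseudometric $\sigma$ on $T$ and constants $c>0$, $\mu\in(0,1)$ such that $\sigma(p,C)>0$ and $\operatorname{diam}_\sigma B_u\le c\mu^{|u|}$ for all $u$.*

*Proof.* By compactness there is an integer $l\ge1$ such that every pair with $d\ge1/3$ is separated by some $g$ with $|go|\le l$. Put $\mathbf u_0=T^2$ and
$$\mathbf u_j=\{(x,y): d_g(x,y)<1\text{ whenever }|go|\le jl\}\qquad(j\ge1).$$
On $\mathbf u_{j+1}$ we have $d_g<1/3$ whenever $|go|\le jl$. So $\mathbf u_{j+1}\circ\mathbf u_{j+1}\circ\mathbf u_{j+1}\subset\mathbf u_j$. For such a sequence of reflexive symmetric relations, Frink's metrization lemma [Bou, IX.1.4] gives a pseudometric $\sigma$ with $\tau/2\le\sigma\le\tau$, where $\tau(x,y)=\inf\{2^{-j}:(x,y)\in\mathbf u_j\}$.

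Finitely many elements separate $p$ from all points of $C$. So $\{p\}\times C$ misses some $\mathbf u_j$, and $\sigma(p,C)>0$.

Every collapsing net shrinks $B_u$ to its attractor. By (I), $\operatorname{diam}_{d_g}B_u\ge1$ for only finitely many $g$. Since there are finitely many orbits of vertices, this inequality forces $go$ to lie within a uniform distance $D'$ of $u$. Thus $B_u\times B_u\subset\mathbf u_j$ when $jl<|u|-D'$, and we may take $\mu=2^{-1/l}$. $\square$

*Proof of Theorem C.* Choose $\lambda_1>1$ with $\lambda_1^2\mu<1$, and then an integer $r\ge1$ with
$$\sum_{k>r}\bigl(1+2k\lambda_1^{2k+1}\bigr)\,c\mu^k<\sigma(p,C).\tag{3}$$
Take $\lambda\in(1,\lambda_1]$ with $\lambda^{4r}<2$.

Let $f,v,x,y,z$ be as in the theorem. Translating $v,x,y,z$ by an element of $P$, assume that $B_z$ meets $C$. Rescale $f$ so that $f(|v|)=1$. Every edge of $N_k$ then has Floyd length between $\lambda^{-k}$ and $\lambda^k$. We use a variant of Karlsson's lemma [Ka].

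**Claim.** *There is a vertex $x'\in N_r$ with $\delta(x,x')+\delta(x',z)=\delta(x,z)$.*

Take $M$ with $x,z\in N_M$, and let $\gamma$ be Floyd-shortest among the paths from $x$ to $z$ in $N_M$. For $k\le M$, the part of $\gamma$ between its first and last vertices in $N_k$ has Floyd length at most $2k\lambda^k$, by comparison with a path through $o$. Each of these vertices except the last is followed by an edge of Floyd length at least $\lambda^{-k-1}$. So $\gamma$ has at most $1+2k\lambda^{2k+1}$ vertices in $N_k$.

The sets $B_u$, for $u\in\gamma$, form a chain from $p$ to $C$. Hence $\sigma(p,C)\le\sum_{u\in\gamma}c\mu^{|u|}$, and (3) shows that $\gamma$ meets $N_r$. As $M\to\infty$, the Floyd length of $\gamma$ tends to $\delta(x,z)$. Since $N_r$ is finite, the claim follows.

Choose $y'\in N_r$ in the same way for $y$. Then
$$\delta(x',z)+\delta(z,y')=\delta(x,y)-\delta(x,x')-\delta(y',y)\le\delta(x',y')\le2r\lambda^r.$$
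If $|z|>3r$, every path from $N_r$ to $z$ has at least $2r$ edges in $N_{3r}$. The left side is then at least $4r\lambda^{-3r}$, contradicting $\lambda^{4r}<2$. So $R=3r$ works. $\square$

**Remark 4.2.** For fixed $L$, one $\lambda$ need not serve for all conjugates of $P$. Let $G$ be the amalgam of two copies of $\mathbb Z^2\rtimes\mathbb Z/4$ over $\mathbb Z/4$, which is hyperbolic relative to the factors. It acts on a tree-like union $\Gamma$ of square grids, with two grids through each vertex.

In one grid take $v=(0,0)$, and put $L=\{v\}$. Let $P$ be the stabilizer of the other grid through $(\ell,0)$, where $\ell\ge1$. Then $PL$ contains $(\ell,\pm\ell)$ and stays at distance $\ell$ from that other grid.

Put $f(k)=2^{-k/\ell}$ and $\Phi(k)=\sum_{j\ge k}f(j)$. For every $M\ge\ell$, the path
$$(\ell,\ell)\to(M,\ell)\to(M,-\ell)\to(\ell,-\ell)$$
has Floyd length $2\Phi(2\ell)$. This length is minimal. Indeed, leaving the grid gains nothing, and the function $(2^{\min(b,\ell)/\ell}-1)\,\Phi(|a|+b)$, defined for $b\ge0$ and extended oddly in $b$, changes along each edge by at most its Floyd length. The convention $f(0)=f(1)$ makes no difference, since paths through $v$ remain no shorter.

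These geodesics leave every bounded neighborhood of $PL$, although $f$ is $2^{1/\ell}$-slow and $\ell$ is arbitrary.
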